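# DARBOUX TRANSFORMATIONS OF INFINITE RANK FOR THE ZAKHAROV-SHABAT SYSTEM

Claude

*Autonomous unpublished manuscript*

**Abstract**: We study the Marchenko equation of the focusing matrix Zakharov-Shabat system when its kernel is perturbed by a Hankel operator $H$ of possibly infinite rank. We prove that, whatever the unperturbed potential, the $L^1$ norm of the change in the potential on a half line is at most twice the trace norm of $H$, and also at most $4\log\det(I+|H|)$. The first constant is optimal, and the second bound is optimal within a factor of two. As a consequence, the known finite-rank Darboux formulas converge to the infinite-rank transformation at an explicit rate that is uniform in the background. In the scalar case we go beyond the trace class and prove a nonlinear Hardy inequality with an absolute constant.

**Mathematics Subject Classification:** 37K35 (34L40, 37K15, 47B35)

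**Keywords:** Darboux transformation, Marchenko equation, Zakharov-Shabat system, Hankel operator, Carleson measure

**Short title:** Darboux transformations of infinite rank

## 1. INTRODUCTION

Consider the focusing Zakharov-Shabat system
$$\frac{d\Psi}{dx}=\begin{bmatrix}-i\lambda I_m&u(x)\\-u(x)^\dagger&i\lambda I_n\end{bmatrix}\Psi,\tag{1.1}$$
where $u$ is an $m\times n$ matrix and the dagger denotes the adjoint. Its Marchenko equation is
$$\alpha(x,y)+\omega(x,y)+\int_x^\infty dz\,\alpha(x,z)\,\omega(z,y)=0,\quad y\ge x,\qquad \omega(x,y):=\begin{bmatrix}0&-\Omega(x+y)^\dagger\\ \Omega(x+y)&0\end{bmatrix}.\tag{1.2}$$
Let $E_1$ and $E_2$ consist of the first $m$ and the last $n$ columns of $I_{m+n}$, and let $J:=I_m\oplus(-I_n)$. The potential and the wave function are given by
$$u(x)=-2E_1^\dagger\alpha(x,x)E_2,\qquad \Psi(\lambda,x)=e^{-i\lambda Jx}+\int_x^\infty dy\,\alpha(x,y)\,e^{-i\lambda Jy}.\tag{1.3}$$
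We work on $x>0$, since any other right half line is reached by translation. The kernel $\Omega$ belongs to the class $\mathcal K$ of continuous $n\times m$ matrix functions on $(0,\infty)$ that are bounded and integrable on $(\epsilon,\infty)$ for every $\epsilon>0$.

Let us replace $\Omega$ by $\tilde\Omega=\Omega+\Delta$ and mark the perturbed quantities with a tilde. For $x\ge0$, let $H_x$ be the Hankel operator on $L^2(0,\infty)$ with kernel $\Delta(2x+y+z)$. When $H_0$ has finite rank, the map $u\mapsto\tilde u$ is a Darboux transformation, and Aktosun and van der Mee [4, Theorems 3.4 and 6.4] evaluated it explicitly. Aktosun and Unlu [3] developed that method on other intervals, again for finite rank. The formulas involve the inverse of a matrix whose size grows with the rank and whose entries depend on the background $u$. They do not show how large $\tilde u-u$ can be, or whether the rank may tend to infinity.

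We answer both questions. Let $\|\cdot\|_1$ denote the trace norm of a matrix or an operator. Our first main result, Theorem 4.1, gives
$$\int_0^\infty dx\,\|\tilde u(x)-u(x)\|_1\le 2\|H_0\|_1,\qquad \int_0^\infty dx\,\|\tilde u(x)-u(x)\|_1\le4\log\det(I+|H_0|),\tag{1.4}$$
for every $\Omega\in\mathcal K$ and every trace-class $H_0$. The right hand sides do not involve the background, the rank, or $m$ and $n$. Thus the inverse scattering map is globally Lipschitz from the trace class into $L^1(0,\infty)$.

Our second main result, Theorem 5.4, covers scalar perturbations outside the trace class. It implies
$$\int_0^\infty dx\,|\tilde u(x)-u(x)|\le C\,\mathrm{Var}_{\mathbf R}(\rho),\qquad \rho(\lambda):=\int_0^\infty dy\,\Delta(y)e^{-i\lambda y},\tag{1.5}$$
where Var is the total variation and $C$ is an absolute constant.

Linearized at $u=0$, the first bound in (1.4) is the inequality $\int_0^\infty\|\Delta(y)\|dy\le2\|H_0\|_1$ of Glover, Curtain, and Partington [11], and (1.5) is Hardy's inequality. For the nonlinear problem, matrix versions of the Darboux transformation are surveyed in [19]. Rybkin [18] constructed a continuous Darboux transformation for the Korteweg-de Vries equation. Koch and Tataru [13] proved uniform estimates for the addition of a fixed number of solitons. Known stability estimates are compared with ours in Section 6.

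Section 2 gives an identity valid for perturbations of any rank, and Section 3 contains two lemmas on Hankel operators. In Section 4 we prove (1.4) and the convergence of the finite-rank formulas. In Section 5 we prove (1.5) through a Carleson measure estimate for the squared Jost solutions. Section 6 treats sharpness.

## 2. PERTURBATIONS OF ARBITRARY RANK

Let $\Omega\in\mathcal K$ and $x>0$. The integral operator in (1.2) is skew-adjoint on $L^2$, is compact on $L^1$, and maps $L^1$ into $L^1\cap L^\infty$. Hence (1.2) has a unique solution $\alpha(x,\cdot)\in L^1$, which is bounded and continuous. It depends continuously, in $L^1$, on $\Omega\in L^1(2x,\infty)$. By (1.2), $\alpha(x,x)$ also converges if the kernels converge in $L^1$ and boundedly pointwise. It is classical [1,9] that (1.3) satisfies (1.1) when $\Omega$ is smooth and vanishes for large arguments. Approximation in the integrated form of (1.1) extends this to $\mathcal K$.

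Fix $x$. With $\delta$ the unit mass at zero, define the measures
$$q(dt):=E_1\delta(dt)+\alpha(x,x+t)E_1\,dt,\qquad p(dt):=E_2\delta(dt)+\alpha(x,x+t)E_2\,dt$$
on $[0,\infty)$, and let
$$Q(\lambda,x):=\int q(dt)\,e^{-i\lambda t},\qquad P(\lambda,x):=\int p(dt)\,e^{i\lambda t},\qquad M:=[\,Q\ \ P\,]=\Psi e^{i\lambda Jx}.$$
Let $\mathcal A_\pm$ be the algebra of functions $\int_0^\infty dt\,a(t)e^{\pm i\lambda t}$ with $a\in L^1$. We include a proof of the following standard fact because its notation is needed afterwards.

**Proposition 2.1** *The matrix $M$ is unitary for real $\lambda$.*

PROOF: Put
$$\varrho(\lambda):=\int_0^\infty dt\,\Omega(2x+t)e^{-i\lambda t},\qquad G:=\begin{bmatrix}I_m&0\\ \varrho&I_n\end{bmatrix}.$$
The two block columns of (1.2) say that
$$M_+:=MG=[\,Q+P\varrho\ \ \ P\,]\in I+\mathcal A_+,\qquad M_-:=M(G^\dagger)^{-1}=[\,Q\ \ \ P-Q\varrho^\dagger\,]\in I+\mathcal A_-.$$
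Therefore $MM^\dagger-I=M_+M_-^\dagger-I$ belongs to $\mathcal A_+$. Being selfadjoint, it also belongs to $\mathcal A_-$, and so it vanishes. ∎

The next result is a form of the two-potential relations of Calogero and Degasperis [8]. Its proof uses the dressing matrix of Zakharov and Shabat [20]. The contraction property will be essential.

**Proposition 2.2** *Let $\Omega,\tilde\Omega\in\mathcal K$, and for $y\ge0$ define*
$$k(y):=\iint\tilde p(dt)\,\Delta(2x+y+t+t')\,q(dt')^\dagger,\qquad \hat k(y):=\iint p(dt)\,\Delta(2x+y+t+t')\,\tilde q(dt')^\dagger.$$
*The Hankel operators with kernels $k(y+z)$ and $\hat k(y+z)$ are contractions on $L^2(0,\infty)$. Moreover,*
$$[\tilde\alpha(x,x)-\alpha(x,x)]J=-k(0)-\hat k(0)^\dagger,\tag{2.1}$$
$$\|\tilde u(x)-u(x)\|_1\le\|\tilde\alpha(x,x)-\alpha(x,x)\|_1.\tag{2.2}$$

PROOF: Write the unitary matrix $\Theta:=\tilde MM^\dagger$ as $I+\int_{\mathbf R}dy\,\theta(y)e^{-i\lambda y}$. We have
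$$\Theta=\tilde M_+\tilde G^{-1}GM_-^\dagger=\tilde M_+M_-^\dagger-\tilde P(\tilde\varrho-\varrho)Q^\dagger.$$
The first term on the right lies in $I+\mathcal A_+$, so $\theta(y)=-k(y)$ for $y>0$. Interchanging the two kernels gives $\theta(-y)^\dagger=\hat k(y)$ for $y>0$. Up to sign and reflection, the two Hankel operators are therefore corners of the unitary convolution operators with symbols $\Theta$ and $\Theta^\dagger$. Hence they are contractions.

Write $M=I+\int_{\mathbf R}dy\,\beta(y)e^{-i\lambda y}$. Then $\beta\in L^1\cap L^\infty$ and $\beta(0^+)-\beta(0^-)=\alpha(x,x)J$. With $\beta^\sharp(y):=\beta(-y)^\dagger$ we have $\theta=\tilde\beta+\beta^\sharp+\tilde\beta*\beta^\sharp$, and the convolution is continuous. Thus
$$\theta(0^+)-\theta(0^-)=\tilde\alpha(x,x)J-[\alpha(x,x)J]^\dagger.$$
The case $\tilde\Omega=\Omega$ shows that $\alpha(x,x)J$ is selfadjoint, and (2.1) follows.

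The left hand side $Z$ of (2.1) is selfadjoint with upper right block $(\tilde u-u)/2$. Its off-diagonal part $(Z-JZJ)/2$ therefore has trace norm $\|\tilde u-u\|_1$, which proves (2.2). ∎

## 3. HANKEL OPERATORS OF FINITE RANK

Let $H$ be a finite-rank Hankel operator on $L^2(0,\infty)$ with matrix kernel $h(y+z)$. By Kronecker's theorem [17], $h$ has a minimal realization $h(y)=Ce^{-Ay}B$, where the eigenvalues of $A$ have positive real parts. Its singular value decomposition reads
$$h(y+z)=\sum_j s_j\,v_j(y)\,w_j(z)^\dagger,\tag{3.1}$$
with $s_j>0$ and smooth orthonormal systems $v_j$ and $w_j$. Let $H(\epsilon)$ have the kernel $h(2\epsilon+y+z)$.

**Lemma 3.1** *Let $F$ be smooth on $(0,\infty)$ and let $f(s):=sF'(s)$. Then*
$$\tau_f(H):=\sum_jf(s_j)|v_j(0)|^2=\sum_jf(s_j)|w_j(0)|^2=-\frac d{d\epsilon}\bigg|_{\epsilon=0}\sum_jF\big(s_j(H(\epsilon))\big).\tag{3.2}$$
*Furthermore,*
$$\int_0^\infty dy\,\|h(y)\|_1\le2\|H\|_1,\qquad y\,\|h(y)\|_1\le\|H\|_1.\tag{3.3}$$

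PROOF: By minimality, the range of $H(\epsilon)$ does not depend on $\epsilon$. On that range $X(\epsilon):=H(\epsilon)H(\epsilon)^\dagger$ is a smooth positive definite matrix. Its kernel is $\int_{2\epsilon}^\infty dt\,h(y+t)h(z+t)^\dagger$, so $X'(0)$ has the kernel $-2h(y)h(z)^\dagger$. By (3.1), $\langle X'(0)v_j,v_j\rangle=-2s_j^2|w_j(0)|^2$. Differentiating $\mathrm{tr}\,F(X^{1/2})$ gives the last equality in (3.2). The same computation with $H(\epsilon)^\dagger H(\epsilon)$ gives the expression with $v_j$.

For (3.3), which is known [11], use the Schwarz inequality in $h(2y)=\sum s_jv_j(y)w_j(y)^\dagger$ and in $y\,h(y)=\sum s_j\int_0^ydt\,v_j(t)w_j(y-t)^\dagger$. ∎

For $c>0$ let
$$f_c(s):=\frac{(1+c)s}{1+cs},\qquad F_c(s):=\Big(1+\frac1c\Big)\log(1+cs),$$
so that $f_c(s)=sF_c'(s)$.

**Lemma 3.2** *Let $p$ and $q$ be finite matrix measures on $[0,\infty)$ whose Fourier transforms are contractions on $\mathbf R$, and let*
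$$k(y):=\iint p(dt)\,h(y+t+t')\,q(dt')^\dagger.$$
*If the Hankel operator with kernel $k(y+z)$ is a contraction, then $\|k(0)\|_1\le\tau_{f_c}(H)$ for every $c>0$.*

PROOF: Let $H'$ and $H''$ be the Hankel operators associated with $\int h(y+t')q(dt')^\dagger$ and with $k(y)$. Then $H'=HT$ and $H''=T'H'$, where
$$(T\phi)(y):=\int_{[0,y]}q(dt)^\dagger\phi(y-t),\qquad (T'\phi)(y):=\int p(dt)\,\phi(y+t).$$
Both $T$ and $T'$ are contractions by Plancherel's theorem. Hence $H'H'^\dagger\le HH^\dagger$ and $H''^\dagger H''\le H'^\dagger H'$. Since the square root and $f_c$ are operator monotone [7], we obtain
$$f_c(|H'^\dagger|)\le f_c(|H^\dagger|),\qquad f_c(|H''|)\le f_c(|H'|).$$

These operators have continuous kernels, and a nonnegative operator with a continuous kernel has a nonnegative value at $(0,0)$. By (3.2), the kernels of $f_c(|H|)$ and $f_c(|H^\dagger|)$ both have trace $\tau_{f_c}(H)$ at $(0,0)$, and likewise for $H'$ and $H''$. Therefore
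$$\tau_{f_c}(H'')\le\tau_{f_c}(H')\le\tau_{f_c}(H).$$

Now apply (3.1) and (3.2) to $H''$. Its singular values satisfy $s_j\le1$, so that $s_j\le f_c(s_j)$. The Schwarz inequality gives
$$\|k(0)\|_1\le\sum_js_j|v_j(0)|\,|w_j(0)|\le\tau_{f_c}(H''),$$
which completes the proof. ∎

## 4. TRACE-CLASS PERTURBATIONS

Let $H_0$ be a trace-class Hankel operator with singular values $s_1\ge s_2\ge\cdots$. The Adamyan-Arov-Krein theorem [2], in its block form [17, Chapter 4], provides Hankel operators $H_0^{(r)}$ of rank at most $r$ with $\|H_0-H_0^{(r)}\|=s_{r+1}$. For $j>2r$ the $j$th singular value of the difference is at most $s_{j-r}$. As in [11], it follows that
$$\|H_0-H_0^{(r)}\|_1\le\epsilon_r:=2r\,s_{r+1}+\sum_{j>r}s_j,\qquad\epsilon_r\to0.\tag{4.1}$$
By (3.3), the kernels $\Delta^{(r)}$ of $H_0^{(r)}$ converge in $L^1(0,\infty)$ and uniformly away from zero. Their limit is the kernel $\Delta$ of $H_0$, and hence $\Delta\in\mathcal K$.

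**Theorem 4.1** *Let $\Omega\in\mathcal K$ be arbitrary and let $H_0$ be of trace class. For $c>0$ and $0\le x_1<x_2\le\infty$, with $H_\infty:=0$, we have*
$$\int_{x_1}^{x_2}dx\,\|\tilde u(x)-u(x)\|_1\le\int_{x_1}^{x_2}dx\,\|\tilde\alpha(x,x)-\alpha(x,x)\|_1\le2\Big(1+\frac1c\Big)\log\frac{\det(I+c|H_{x_1}|)}{\det(I+c|H_{x_2}|)}.\tag{4.2}$$
*In particular, both integrals are at most $2\big(\|H_{x_1}\|_1-\|H_{x_2}\|_1\big)$, and (1.4) holds.*

PROOF: The first inequality is (2.2). For the second, suppose first that $H_0$ has finite rank. By Propositions 2.1 and 2.2, Lemma 3.2 applies to both $k$ and $\hat k$ with $H=H_x$. From (2.1) and (3.2) we get
$$\|\tilde\alpha(x,x)-\alpha(x,x)\|_1\le2\tau_{f_c}(H_x)=-2\Big(1+\frac1c\Big)\frac d{dx}\log\det(I+c|H_x|).$$
Integration gives (4.2).

In the general case, apply this to $\Delta^{(r)}$. The corresponding $\alpha^{(r)}(x,x)$ converges to $\tilde\alpha(x,x)$ for each $x>0$. Since $H_x$ is a compression of $H_0$, we have $\|H_x-H_x^{(r)}\|_1\le\epsilon_r$. The determinants then converge, because $\sum_j|s_j(H)-s_j(H')|\le\|H-H'\|_1$. Fatou's lemma yields (4.2). The last assertions follow by letting $c\to0$ and by taking $c=1$. ∎

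The potential $u^{(r)}$ and the wave function $\Psi^{(r)}$ for $\Omega+\Delta^{(r)}$ are given explicitly by [4, Theorem 3.4]. We can now pass to infinite rank in those formulas.

**Corollary 4.2** *For every $\Omega\in\mathcal K$, with $\epsilon_r$ as in (4.1), we have*
$$\int_0^\infty dx\,\|\tilde u(x)-u^{(r)}(x)\|_1\le2\epsilon_r,\qquad\sup_{x>0,\ \lambda\in\mathbf R}\|\tilde\Psi(\lambda,x)-\Psi^{(r)}(\lambda,x)\|\le2\epsilon_r.$$

PROOF: The first bound is Theorem 4.1 with the background $\Omega+\Delta^{(r)}$. For real $\lambda$ both wave functions are unitary, and $\Psi^{(r)\dagger}\tilde\Psi\to I$ as $x\to\infty$. By (1.1), the $x$-derivative of this product has norm $\|\tilde u-u^{(r)}\|$. Integration gives the second bound. ∎

**Corollary 4.3** *Let $\Delta(y)=\int d\nu(\lambda)\,\gamma(\lambda)e^{i\lambda y}$, where $\nu$ is a positive measure on the upper half plane $\mathbf C^+$ and $\gamma$ is matrix valued. If the right hand side below is finite, then for every $\Omega\in\mathcal K$*
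$$\int_0^\infty dx\,\|\tilde u(x)-u(x)\|_1\le\int d\nu(\lambda)\,\frac{\|\gamma(\lambda)\|_1}{\mathrm{Im}\,\lambda}.$$

PROOF: The operator with kernel $\gamma e^{i\lambda(y+z)}$ has trace norm $\|\gamma\|_1/(2\,\mathrm{Im}\,\lambda)$. Apply Theorem 4.1. ∎

A discrete $\nu$ corresponds to infinitely many bound-state terms with norming constants $\gamma$, and a continuous $\nu$ to a soliton gas.

## 5. PERTURBATIONS BEYOND THE TRACE CLASS

In this section $m=n=1$. We write $\lambda=\xi+i\eta$ and use $dA$ for area measure. An asterisk denotes complex conjugation, and $\lesssim$ denotes an inequality up to an absolute constant.

Let $\psi:=e^{i\lambda x}P$ be the Jost solution, with components $\psi_1$ and $\psi_2$. By Proposition 2.1, $P$ is analytic with $|P|\le1$ in $\mathbf C^+$. From (1.1) we get
$$\frac{\partial}{\partial x}\big[P(\mu,x)^\dagger P(\lambda,x)\big]=-2i(\lambda-\mu^*)\,P_1(\mu,x)^*P_1(\lambda,x).\tag{5.1}$$
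In particular $\partial_x|P|^2=4\eta|P_1|^2$, so $|P|$ increases with $x$. The next three results use only these properties of $P$.

**Lemma 5.1** *Let $B:=\{|\xi|\le5,\ 0<\eta\le4\}$ and*
$$\mathcal E(\lambda,x):=|P_1(\lambda,x)|^2+\frac{\eta^2|\partial_\lambda P(\lambda,x)|^2}{1+\eta x}.$$
*Then*
$$\int_0^\infty dx\int_BdA\,(1+\eta x)^{-1/6}\,\mathcal E(\lambda,x)\lesssim1.\tag{5.2}$$

PROOF: Put $V_j(x,\eta):=\int_{\mathbf R}d\xi\,|P_j(\lambda,x)/(\lambda+i)|^2$ and $V:=V_1+V_2$. Then $V\le\pi$ and $\partial_xV=4\eta V_1$. By the Paley-Wiener theorem, $V_j=\int_0^\infty dt\,e^{-2\eta t}g_j(x,t)$ with $g_j\ge0$. Hence $\partial_\eta V_j\le0$, and
$$\int_{\mathbf R}d\xi\,\Big|\partial_\lambda\frac P{\lambda+i}\Big|^2=\int_0^\infty dt\,t^2e^{-2\eta t}(g_1+g_2)\le\frac1\eta\,|\partial_\eta V|(x,\eta/2).\tag{5.3}$$

For each $\sigma>0$ the function $V(x,\sigma/x)$ is increasing in $x$. Integrating its derivative, we find
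$$\int_0^\infty dx\,\frac\sigma x\Big[4V_1+\frac{|\partial_\eta V|}x\Big](x,\sigma/x)\le\pi.\tag{5.4}$$
For any weight $w\ge0$, integration of (5.4) against $w(\sigma)\,d\sigma/\sigma$ gives
$$\int_0^\infty dx\int_0^\infty d\eta\,w(\eta x)\Big[4V_1+\frac{|\partial_\eta V|}x\Big]\le\pi\int_0^\infty\frac{d\sigma}\sigma\,w(\sigma).\tag{5.5}$$

Consider the term $|P_1|^2$ in (5.2). The region $\eta x\ge1$ is controlled by (5.5) with $w=\sigma^{-1/6}1_{\sigma\ge1}$. In the remaining region, integration by parts gives
$$\int_0^{1/x}d\eta\,V_1\le\frac1xV_1(x,1/x)+\int_0^{1/x}d\eta\,\eta\,|\partial_\eta V|.$$
The $x$-integrals of these two terms are bounded by (5.4) with $\sigma=1$ and by (5.5) with $w=\sigma1_{\sigma\le1}$, respectively.

For the second term of $\mathcal E$, note that $|\partial_\lambda P|^2\lesssim1+|\partial_\lambda(P/(\lambda+i))|^2$ on $B$. The constant contributes $\int_BdA\,6\eta$. The rest is controlled by (5.3) and by (5.5) with $w=\sigma(1+\sigma)^{-7/6}$. ∎

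The next lemma compares $P_2^2$ at two nearby points. It is important that the error is quadratic in $P_1$ and that the factor $R$ does not depend on $x$.

**Lemma 5.2** *Let $L>0$, and let $\lambda,\mu\in\mathbf C^+$ satisfy $|\lambda-\mu^*|\le10\min\{\mathrm{Im}\,\lambda,\mathrm{Im}\,\mu\}$. Put*
$$d:=4\int_L^{2L}dx\,\big(\mathrm{Im}\,\lambda\,|P_1(\lambda,x)|^2+\mathrm{Im}\,\mu\,|P_1(\mu,x)|^2\big).$$
*There is a number $R$ with $|R|\le1.21$ such that, for $L\le x\le2L$,*
$$|P_2(\lambda,x)^2-R\,P_2(\mu,x)^2|\lesssim|P_1(\lambda,x)|^2+|P_1(\mu,x)|^2+d+\frac1L\int_L^{2L}dy\,|P(\lambda,y)-P(\mu,y)|^2.$$

PROOF: Let $v:=P(\mu,2L)$ and $v':=P(\lambda,2L)$. For $x\in[L,2L]$, (5.1) gives
$$|v|^2-d\le|P(\mu,x)|^2\le|v|^2,\qquad|v'|^2-d\le|P(\lambda,x)|^2\le|v'|^2.$$

Suppose $|v'|>1.1|v|$. Then $|P(\lambda,y)-P(\mu,y)|\ge|v'|/11-\sqrt d$ throughout $[L,2L]$. Since $|P_2(\lambda,x)|\le|v'|$, the choice $R=0$ works. It also works if $v=v'=0$.

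Otherwise put $\kappa:=v^\dagger v'/|v|^2$, so that $|\kappa|\le1.1$. Let $R:=\kappa^2$ and $z(x):=P(\lambda,x)-\kappa P(\mu,x)$. Then $v^\dagger z(2L)=0$, and (5.1) yields $|P(\mu,x)^\dagger z(x)|\lesssim d$. Consequently,
$$|P_2(\mu,x)|\,|z_2(x)|\lesssim b:=|P_1(\lambda,x)|^2+|P_1(\mu,x)|^2+d.$$
The quantity to be estimated is at most $2.2|v|\,|z_2(x)|$. If $|P_2(\mu,x)|\ge|v|/2$, this is $\lesssim b$. If not, then $\frac34|v|^2\le|P_1(\mu,x)|^2+d\le b$, and we conclude from $|z_2|\le2.2|v|$. ∎

**Proposition 5.3** *Let $\chi$ be measurable with $|\chi|\le1$, and put*
$$\Phi(\lambda):=\int_0^\infty dx\,|\psi_1(\lambda,x)|^2+\bigg|\int_0^\infty dx\,\chi(x)\,\psi_2(\lambda,x)^2\bigg|.$$
*For every real interval $D$ we have $\int_{D\times(0,|D|]}dA\,\Phi\lesssim|D|$.*

PROOF: The substitution $P(\lambda,x)\mapsto P(\xi_0+\ell\lambda,x/\ell)$ preserves (5.1), and the factor $e^{2i\xi_0x}$ can be absorbed into $\chi$. Hence it suffices to treat the interval $[0,1]$. The first term of $\Phi$ is covered by Lemma 5.1. In the second term, the range $0<x<1$ contributes at most $1$. We split the rest into the blocks $[L,2L]$ with $L=1,2,4,\dots$, and for the moment we fix $L$. For a function $e$ on the block, write
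$$\hat e(\lambda):=\int_L^{2L}dx\,\chi(x)\,e(x)\,e^{2i\lambda x}.$$

For a dyadic interval $D\subset[0,1]$ with center $\xi_D$, define
$$\lambda_D:=\xi_D+i|D|,\qquad B_D:=D\times(|D|/2,|D|],\qquad B_D':=\{|\xi-\xi_D|\le4|D|,\ |D|/4\le\eta\le4|D|\},$$
$$\sigma_D:=|D|L,\qquad a_D:=\frac1{|D|^2}\int_{B_D'}dA\int_L^{2L}dx\,\mathcal E.$$
The rectangles $B_D'$ lie in $B$ and have bounded overlap. By Lemma 5.1,
$$\sum_L\sum_D|D|^2a_D(1+\sigma_D)^{-1/6}\lesssim1.\tag{5.6}$$

Apply Lemma 5.2 to the pair $(\lambda,\lambda_D)$ for $\lambda\in B_D$, and to the pair $(\lambda_D,\lambda_{D^+})$, where $D^+\subset[0,1]$ is the parent of $D$. Denote the resulting differences $P_2^2-RP_2^2$ by $e_\lambda(x)$ and $e_D(x)$. The functions $|P_1|^2$ and $|\partial_\lambda P|^2$ are subharmonic, so their values at and between these points are bounded by a constant times their averages over $B_D'$. Hence each of $e_\lambda$ and $e_D$ can be written as $e'+e''$ with
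$$\|e'\|_{L^1}\lesssim a_D,\qquad\|e''\|_{L^\infty}\lesssim(1+\sigma_D)\,a_D/L.\tag{5.7}$$

Let $\lambda\in B_{D_0}$, and let $D_0\subset D_1\subset\dots\subset D_l=[0,1]$ be the chain of parents. Iterating Lemma 5.2 gives
$$P_2(\lambda,x)^2=e_\lambda(x)+\sum_{j<l}c_j\,e_{D_j}(x)+c_l\,P_2(\lambda_{[0,1]},x)^2.\tag{5.8}$$
The coefficients do not depend on $x$, and $|c_j|\le1.21^{j+1}\lesssim(|D_j|/\eta)^{1/3}$. We estimate the contributions of the three kinds of terms.

For the first kind, (5.7) gives
$$\int_{B_D}dA\,|\hat e_\lambda(\lambda)|\lesssim|D|^2a_D(1+\sigma_D)e^{-\sigma_D}.$$

For the second kind, $e_D$ does not depend on $\lambda$. We use the trivial bound for $e'$. For $e''$ we use the trivial bound if $\sigma_D\le1$, and the Schwarz inequality with Plancherel's theorem if $\sigma_D>1$. The result is
$$\int_Dd\xi\,|\hat e_D(\xi+i\eta)|\lesssim e^{-2\eta L}\,|D|\,a_D(1+\sigma_D)^{1/2}.$$
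Since $\int_0^{|D|}d\eta\,(|D|/\eta)^{1/3}e^{-2\eta L}\lesssim|D|(1+\sigma_D)^{-2/3}$, it follows that
$$\int_{D\times(0,|D|]}dA\,(|D|/\eta)^{1/3}\,|\hat e_D(\lambda)|\lesssim|D|^2a_D(1+\sigma_D)^{-1/6}.$$
By (5.6), these two contributions are summable over $D$ and $L$.

For the last term of (5.8), Plancherel's theorem and $|P_2|\le1$ give a contribution
$$\lesssim\int_0^1d\eta\,\eta^{-1/3}e^{-2\eta L}L^{1/2}\lesssim L^{-1/6},$$
which is summable over $L$. ∎

For a measurable function $W$ on $\mathbf C^+$, let $\mathcal NW(t):=\sup\{|W(\xi+i\eta)|:|\xi-t|<\eta\}$ be its nontangential maximal function.

**Theorem 5.4** *Let $m=n=1$ and $\Omega,\tilde\Omega\in\mathcal K$. Suppose that $\Delta(y)=\int_{\mathbf C^+}dA\,W(\lambda)e^{i\lambda y}$ for $y>0$, with $\mathcal NW\in L^1(\mathbf R)$. Then, with an absolute constant $C$,*
$$\int_0^\infty dx\,|\tilde u(x)-u(x)|\le C\int_{\mathbf R}dt\,\mathcal NW(t).$$

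PROOF: Note that $\int dA\,|W|e^{-2\eta x}<\infty$ for $x>0$. Conjugating (1.2) and using uniqueness, we get $Q^\dagger=[\,P_2\ \ -P_1\,]$ on the real axis. Thus the upper right entry of (2.1) reads
$$\tilde u(x)-u(x)=2\int dA\,W\psi_1\tilde\psi_1-2\Big(\int dA\,W\psi_2\tilde\psi_2\Big)^*.$$
Let $u_s$ and $\psi_s$ correspond to $\Omega+s\Delta$. Since $\psi_s$ is continuous in $s$ and $|\psi_s|\le e^{-\eta x}$, we obtain the familiar squared-eigenfunction formula (cf. [12])
$$\partial_su_s(x)=2\int dA\,W\psi_{s,1}^2-2\Big(\int dA\,W\psi_{s,2}^2\Big)^*.\tag{5.9}$$

Fix $s$ and $\epsilon>0$. Choose $\chi$, unimodular on $(\epsilon,1/\epsilon)$ and zero elsewhere, so that $\chi(x)\int dA\,W\psi_{s,2}^2\ge0$. By Fubini's theorem,
$$\int_\epsilon^{1/\epsilon}dx\,|\partial_su_s|\le2\int dA\,|W|\,\Phi,$$
where $\Phi$ is as in Proposition 5.3 for the background $\Omega+s\Delta$.

We finish with the standard Carleson embedding argument [10]. For $\tau>0$, the set $\{|W|>\tau\}$ is covered by the boxes $D\times(0,|D|]$ over the components $D$ of the open set $\{\mathcal NW>\tau\}$. By Proposition 5.3, its measure with respect to $\Phi\,dA$ is $\lesssim|\{\mathcal NW>\tau\}|$. Integration in $\tau$ gives $\int dA\,|W|\Phi\lesssim\|\mathcal NW\|_{L^1}$. Let $\epsilon\to0$ and integrate over $0\le s\le1$. ∎

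**Corollary 5.5** *Let $m=n=1$ and $\Omega,\tilde\Omega\in\mathcal K$, and suppose $\Delta\in L^1(0,\infty)$. Then (1.5) holds.*

PROOF: We may assume that the variation is finite. By the theorem of F. and M. Riesz, $\rho'$ belongs to the Hardy space $H^1$ of the lower half plane, with norm $\mathrm{Var}_{\mathbf R}(\rho)$. Put $W(\lambda):=-(2/\pi)\,\eta\,\rho''(\lambda^*)$. Fourier inversion gives
$$\int_{\mathbf R}d\xi\,\rho''(\xi-i\eta)e^{i\xi y}=-2\pi y^2\Delta(y)e^{-\eta y},$$
and therefore $\int dA\,We^{i\lambda y}=\Delta(y)$. By Cauchy's estimate, $\mathcal NW$ is dominated by a nontangential maximal function of $\rho'$ of larger aperture. The Hardy-Littlewood maximal theorem [10] then gives $\|\mathcal NW\|_{L^1}\lesssim\|\rho'\|_{H^1}$. ∎

**Example 5.6** Corollary 5.5 reaches beyond the trace class. Let
$$\Delta(y):=\frac1y\sum_{j\ge1}\frac1j\,(y-2^j)_+\,e^{-(y-2^j)}.$$
Then $\Delta\in\mathcal K\cap L^1$. The function $\rho'(\lambda)=-i(1+i\lambda)^{-2}\sum_jj^{-1}e^{-i2^j\lambda}$ is integrable, because the series defines a periodic, locally square-integrable function.

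On the other hand, put $y_j:=2^j+1$. The intervals $(3y_j/8,5y_j/8)$ are disjoint, and each is invariant under $t\mapsto y_j-t$. Apply the proof of the second bound in (3.3) on all of these intervals at once, and pass to the limit using (4.1). If $H_0$ were of trace class, this would give $\|H_0\|_1\ge\frac14\sum_jy_j\Delta(y_j)$. That sum diverges.

## 6. SHARPNESS OF THE ESTIMATES

The examples below have $m=n=1$ unless stated otherwise. Every smooth compactly supported potential arises from a kernel in $\mathcal K$ [1]. For $\lambda\in\mathbf C^+$, the function $P(\lambda,x)$ depends continuously on $u\in L^1(0,\infty)$, uniformly in $x$. We may therefore compute with piecewise smooth backgrounds and then approximate them, using Fatou's lemma for the lower bounds.

**Example 6.1** The constant 2 in (1.4) is optimal. Given $s_1>\dots>s_r>0$, we follow Ober [16] and set
$$A:=\Big[\frac1{s_i+s_j}\Big],\qquad B:=(1,\dots,1)^T,\qquad\Delta(y):=B^Te^{-Ay}B.$$
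The Cauchy matrix $A$ is positive definite, and $S:=\mathrm{diag}(s_j)$ satisfies $AS+SA=BB^T$. Hence $H_0\ge0$ has the nonzero eigenvalues $s_j$.

Take $\Omega=-\Delta/2$. From (1.2), the upper right entry of $\tilde\alpha(x,x+\cdot)$ is $\frac12(I+H_x^2/4)^{-1}\Delta(2x+\cdot)$. Thus $\tilde u=-u=-2\tau_f(H_x/2)$ with $f(s)=s/(1+s^2)$, and (3.2) gives
$$\int_0^\infty dx\,|\tilde u-u|=4\sum_j\arctan(s_j/2).\tag{6.1}$$
The ratio of (6.1) to $2\|H_0\|_1$ tends to 1 as $s_1\to0$. The same formula shows that the trace norm cannot be replaced by any Schatten norm of order greater than 1.

**Example 6.2** The logarithmic growth in (4.2) is attained. Let $\Delta(y):=se^{-y/2}$ with $s=2e^L$ and $L>0$, so that $H_0$ has the single singular value $s$. With $\psi=\psi(i/2,x)$, formula (6.18) of [4] reads
$$\tilde u-u=\frac{2s\,\psi_1^2\Gamma_1^*-2s\,(\psi_2^*)^2\Gamma_1+4s^2\psi_1\psi_2^*\,|\psi|^2}{|\Gamma_1|^2+s^2|\psi|^4},\qquad\Gamma_1(x):=1+2s\int_x^\infty dy\,\psi_1\psi_2.$$
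Put $t:=x-L$. Choose $u=\mathrm{sech}\,t$ for $t>0$ and $u=i\Lambda$ for $-L<t<0$, where $\Lambda$ is a large real constant.

For $t\ge0$ we have
$$\psi=\frac{e^{-L/2}}{2\cosh t}\begin{bmatrix}-e^{-t/2}\\e^{t/2}\end{bmatrix},\qquad\Gamma_1=\tanh t,\qquad\tilde u-u=-2\,\mathrm{sech}\,t.$$
For $-L<t<0$ the system has constant coefficients, and $\psi=e^{-i\Lambda t}\psi(i/2,L)+O(1/\Lambda)$. The oscillation gives $\Gamma_1=O(1/\Lambda)$, so $\tilde u-u\to-2$ uniformly on this interval as $\Lambda\to\infty$. Consequently,
$$\sup_{\Omega\in\mathcal K}\int_0^\infty dx\,|\tilde u-u|\ge\pi+2\log(s/2).\tag{6.2}$$
Taking $c=\log s$ in (4.2) gives the upper bound $(2+o(1))\log s$, so the leading coefficient is exact.

The rank-one lower bounds, (6.1) for $s\le2$ and (6.2) for $s>2$, are both at least $2\log(1+s)$. Taking diagonal $r\times r$ systems, we see that the second bound in (1.4) is optimal within a factor of two for any $r$ prescribed singular values.

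**Example 6.3** No estimate of this kind holds with $\|\Delta\|_{L^1}$ on the right hand side. Take $\Delta\in C_c^\infty(0,\infty)$ with $\Delta(2L)=i$ and $\|\Delta\|_{L^1}\le1$. Let $u=\Lambda$ on $(0,L)$ and $u=0$ for $x>L$. For fixed $\lambda$ and $0<x<L$,
$$\psi=e^{i\lambda L}\begin{bmatrix}\sin\Lambda(x-L)\\ \cos\Lambda(x-L)\end{bmatrix}+O(1/\Lambda).$$
By (5.9) and dominated convergence, $\partial_su_s(x)|_{s=0}\to2i$ on $(0,L)$ as $\Lambda\to\infty$. For a suitable background we therefore have $\|u_s-u\|_{L^1}\ge L|s|$ for small $s$, and $L$ is arbitrary.

We close with a comparison with earlier stability results. The classical bound $|\tilde u-u|\le2\sum_j\mathrm{Im}\,\lambda_j$ for finitely many added eigenvalues (cf. [4, (6.24)]) is independent of the background, but it gives no integrability. The estimates in weighted Sobolev spaces [21] depend on the size of the data.

For the discrete analog of (1.1), the Lipschitz constant in [6] depends on a bound for the scattering data, and [15] shows that the inverse map is not uniformly continuous in the Euclidean metric. Mnatsakanyan [14] proves summability of the potential from summability of the data in the absence of solitons, with a quantitative bound for small data. Further quantitative questions of this kind are studied in [5]. Example 6.3 shows that, in our setting, the $L^1$ norm of the data cannot give a global Lipschitz bound, whereas the norms in Theorems 4.1 and 5.4 do.

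Our proofs rely on the skew-adjointness in (1.2), so they do not cover the Schrödinger examples of [4]. Theorem 5.4 is proved only in the scalar case, and we do not know whether its maximal-function condition is necessary.
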